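\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[lemma]{Remark}
\newtheorem{claim}[lemma]{Claim}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\PST}{\mathbf{PST}}
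\newcommand{\RSC}{\mathbf{RSC}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\RSCNis}{\RSC_{\Nis}}
\newcommand{\ulMCor}{\underline{\mathbf{M}}\mathbf{Cor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Coker}{\operatorname{Coker}}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{A short proof of purity for reciprocity sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Saito's theorem that the local Nisnevich cohomology of a reciprocity sheaf at a point of a smooth variety is concentrated in the degree equal to the codimension, and of his formula for the remaining group. Two explicit identities for transfers and an induction on dimension reduce the theorem to a \v{C}ech computation on affine space. The proof does not use modulus sheaves, and it gives the vanishing over an arbitrary base field.
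\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a field $k$. We write $\Sm$ for the category of smooth separated $k$-schemes of finite type, $\Cor$ for the category of finite correspondences between them, and $\PST$ for the category of presheaves with transfers \cite{mvw}.

Kahn, Saito and Yamazaki \cite{rec,recII} introduced the following weakening of homotopy invariance. Let $\Vb$ be a proper $k$-scheme with an effective Cartier divisor $V_\infty$ whose complement $V$ is smooth, and let $T\in\Sm$. An elementary correspondence $W\in\Cor(T\times\A^1,V)$ is \emph{admissible} if, on the normalization of its closure in $T\times\P^1\times\Vb$, the pullback of $V_\infty$ is at most the pullback of $\infty\in\P^1$. An object $F\in\PST$ \emph{has reciprocity} if for every $V\in\Sm$ and $a\in F(V)$ one can choose $(\Vb,V_\infty)$ so that
\begin{equation}\label{eq;rec}
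i_0^*W^*a=i_1^*W^*a\quad\text{in }F(T)
\end{equation}
for all $T$ and all admissible $W$. Here $i_0,i_1:T\to T\times\A^1$ are the sections at $0$ and $1$. These presheaves form the category $\RSC$, and the Nisnevich sheaves among them form $\RSCNis$. Homotopy invariant sheaves with transfers, smooth commutative algebraic groups and the sheaves $\Omega^i$ are examples.
\medbreak

Put $\Gm=\A^1-0$. For $F\in\PST$ and $n>0$ define
\[
\tilde F_{-n}(S)=\Coker\Big(\bigoplus_{i=1}^n F(\Gm^{i-1}\times\A^1\times\Gm^{n-i}\times S)\to F(\Gm^n\times S)\Big).
\]
Let $x$ be a point of codimension $n$ of $X\in\Sm$, and let $X^h_x$ be the henselization. If $k$ is perfect, there is a $k$-isomorphism (see Lemma \ref{lem;coord})
\begin{equation}\label{eq;eps}
\ep:X^h_x\simeq\Spec K\{t_1,\dots,t_n\},\qquad K=k(x),
\end{equation}
onto the henselization of $\A^n_K$ at the origin. Our aim is to prove the following.

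\begin{thm}\label{thm;purity}
Let $F\in\RSCNis$, and let $x$ be a point of codimension $n>0$ of a smooth (or essentially smooth) $k$-scheme $X$.
\begin{itemize}
\item[(1)] $H^i_x(X_{\Nis},F)=0$ for $i\neq n$.
\item[(2)] Every isomorphism $\ep$ as in \eqref{eq;eps} induces an isomorphism
\[\theta_\ep:\tilde F_{-n}(x)\simeq H^n_x(X_{\Nis},F).\]
\end{itemize}
\end{thm}

\begin{cor}\label{cor;cousin}
Let $F\in\RSCNis$, and let $\sX$ be a henselization of a smooth $k$-scheme at a point, with generic point $\xi$. Then the sequence
\[
0\to F(\sX)\to F(\xi)\to\bigoplus_{x\in\sX^{(1)}}H^1_x(\sX_{\Nis},F)\to\bigoplus_{x\in\sX^{(2)}}H^2_x(\sX_{\Nis},F)\to\cdots
\]
is exact, where $\sX^{(n)}$ is the set of points of codimension $n$.
\end{cor}

For perfect $k$, these are \cite[Th.~0.2 and Cor.~0.3]{sai}, which are Saito's answer to \cite[Conj.~1(1)]{rec}. We know of no other proof in the literature. Here $k$ is arbitrary, and finite fields need no separate treatment.

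We obtain Theorem \ref{thm;purity} from a global statement. For $U\in\Sm$ put $F^U=F(U\times-)$.

\begin{thm}\label{thm;product}
Let $F\in\RSCNis$, let $U\subset\A^1$ be a dense open subset, and let $Y\in\Sm$. Then
\[H^q(Y_{\Nis},F^U)\simeq H^q((U\times Y)_{\Nis},F)\quad\text{for all }q.\]
\end{thm}

It follows that $F$ has no higher cohomology on $\Gm^r\times\A^{n-r}$. The local cohomology of $\A^n$ at the origin is therefore computed by the same \v{C}ech complex as for a coherent sheaf, and $\tilde F_{-n}$ is by definition the last cokernel of that complex. If $F$ is homotopy invariant, then $F^{\A^1}=F$, and Theorem \ref{thm;product} gives the homotopy invariance of cohomology. This is due to Voevodsky \cite[Th.~5.6]{voe} for perfect fields and to Druzhinin \cite{dru} in general.

\subsection{Modulus refinement}

In \cite{sai}, purity is deduced from a version with modulus. We go in the opposite direction. Let $\ulMCor$ be the category of modulus pairs $\fX=(\Xb,X_\infty)$ of \cite{kmsy}. An additive presheaf $G$ on it restricts to a presheaf $G_\fX$ on the \'etale $\Xb$-schemes, and $G$ is called a Nisnevich sheaf if all the $G_\fX$ are. It is \emph{semipure} if all the maps $G(\fX)\to G(\Xb-|X_\infty|,\emptyset)$ are injective.

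\begin{thm}\label{thm;modulus}
Assume $k$ is perfect. Let $G$ be a semipure Nisnevich sheaf on $\ulMCor$ such that $G(-,\emptyset)\in\RSC$. Let $\fX=(\Xb,X_\infty)$ with $\Xb$ and $|X_\infty|$ smooth, and let $x\in\Xb$ have codimension $n$. Then $H^i_x(\Xb_{\Nis},G_\fX)=0$ for $i\neq n$.
\end{thm}

The sheaves of \cite[Th.~0.5]{sai} satisfy these hypotheses, because the presheaf with transfers underlying a cube-invariant modulus presheaf has reciprocity (a formal fact, \cite[Th.~1(2)]{recII}). So we recover that theorem as well. The results of \cite{sai} on sheafification and on cube-invariance of cohomology are neither used nor reproved here.

\subsection{Relation with earlier work}

Saito's proof develops $V$-pairs, contractions and Gysin maps for modulus sheaves. It then proves a vanishing theorem by moving cocycles of the Cousin complex down a tower of fibrations chosen in general position \cite[\S\S2--8]{sai}. We avoid these constructions by including the vanishing of $H^q(\A^1\times\sS,F)$, for $\sS$ henselian local, in the induction, and by applying the induction hypothesis to the sheaves $F^U$. A single Noether normalization then replaces the tower.

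Several ingredients have known sources. Definition \ref{def;R} is a variant of the Rosenlicht--Serre condition of \cite{rec}, and we verify it with the linear homotopy used in \cite[\S2]{sai}. Propositions \ref{prop;inj} and \ref{prop;exc} are special cases of the injectivity and excision theorems of \cite[\S2]{sai}, which extend those of Voevodsky \cite{voe,mvw}. Our contribution there is the proof by explicit formulas. Theorem \ref{thm;vanishing}(B) corresponds to \cite[Th.~8.1]{sai}.

An induction that alternates between $\A^1\times\sS$ and local schemes of the next dimension occurs in Morel's work on strongly $\A^1$-invariant sheaves (\cite{mor}, see \cite[Th.~6.10]{bac}). The localization argument of Claim \ref{claim3} is modelled on \cite[Lect.~24]{mvw} and \cite[\S9]{sai}. Lemma \ref{lem;fibration} is an easy henselian case of the Quillen--Gabber presentation lemma \cite{cthk}; versions adapted to a divisor are in \cite[\S6]{sai} and \cite[\S8]{ces}. Druzhinin \cite{dru} also avoids perfectness by working over a one-dimensional base. The proof of Lemma \ref{lem;finite} is the usual argument for contracting components of a relative curve \cite[\S6.7]{blr}.
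\medbreak

The paper is organized as follows.

In \S\ref{sec;R} we turn reciprocity into a statement about divisors of functions which are close to each other at the boundary.

In \S\ref{sec;line} we apply it to two explicit pairs of functions, and obtain injectivity and excision on the affine line.

In \S\ref{sec;vanishing} we deduce Theorem \ref{thm;product} from these two properties, without further use of transfers.

In \S\ref{sec;purity} we prove Theorem \ref{thm;purity}, Corollary \ref{cor;cousin} and Theorem \ref{thm;modulus}. Two elementary geometric lemmas are proved in \S\ref{sec;appendix}.

\subsection*{Notation and conventions}

All cohomology of sheaves on $\Sm$ is Nisnevich cohomology. A noetherian $k$-scheme is \emph{essentially smooth} if it is a filtered limit of objects of $\Sm$ with affine \'etale transition maps. Presheaves are extended to such schemes by colimits. A \emph{henselian scheme} means an essentially smooth henselian local scheme. An \emph{\'etale neighbourhood} of a closed subscheme $Z\subset X$ is an \'etale map $X'\to X$ with $X'\times_XZ\simeq Z$.

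We use freely that cohomology commutes with the above limits, that it vanishes in positive degrees on henselian local schemes, and that $H^q_Z(X,F)\simeq H^q_Z(X',F)$ for an \'etale neighbourhood $X'$ of $Z$. In particular $H^q_x(X,F)=H^q_x(X^h_x,F)$, and a class of positive degree on an integral scheme vanishes on a dense open subset.

A \emph{valuation} on an affine scheme is a valuation $|\cdot|$ of the residue field of one of its points. It is written multiplicatively, may have any rank, and may be trivial.

\section{Reciprocity and divisors of functions}\label{sec;R}

Let $S\in\Sm$ be affine. By a \emph{curve over $S$} we mean a pair $(V,g)$, where $V\to S$ is smooth of relative dimension one and $g\in\sO(V)$ defines a finite map $V\to\A^1_S$. For an affine $T\in\Sm$ with a map to $S$, put $V_T=T\times_SV$. A \emph{boundary point} of $V_T$ is a valuation on $V_T$ with $|\sO(T)|\leq1$ and $|g|>1$.

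\begin{lemma}\label{lem;divisor}
If $f\in\sO(V_T)$ satisfies $|f|\neq0$ at every boundary point, then its zero scheme is finite and flat over $T$.
\end{lemma}
\begin{proof}
Let $W$ be an irreducible component of the zero scheme, with its reduced structure. By assumption, every valuation ring of $k(W)$ containing the image of $\sO(T)$ contains $g$. So $g_{|W}$ is integral over $\sO(T)$. As $W$ is finite over $\A^1_T$, it is finite over $T$. In particular $f$ is a non-zero-divisor on every fibre of $V_T\to T$, which gives flatness.
\end{proof}

We write $[f]\in\Cor(T,V)$ for the cycle of this zero scheme. By flatness, the composite of $[f]$ with a morphism $T'\to T$ is the cycle attached to the pullback of $f$ to $V_{T'}$. The next definition is an analogue of Rouch\'e's theorem.

\begin{defn}\label{def;R}
We say that $F\in\PST$ \emph{satisfies} (R) if for every curve $(V,g)$ over an affine $S\in\Sm$ and every $a\in F(V)$, there is an integer $m>0$ with the following property. Whenever $T$ is as above and $f,f'\in\sO(V_T)$ satisfy
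\begin{equation}\label{eq;R}
|f'-f|\cdot|g|^m<|f|\quad\text{at every boundary point of }V_T,
\end{equation}
we have $[f]^*a=[f']^*a$.
\end{defn}

Note that \eqref{eq;R} forces $|f'|=|f|\neq0$, so that $[f]$ and $[f']$ are defined.

\begin{prop}\label{prop;R}
Every $F\in\RSC$ satisfies {\rm(R)}.
\end{prop}
\begin{proof}
Choose $(\Vb,V_\infty)$ for $a$ as in \eqref{eq;rec}. Let $P\subset\Vb\times\P^1_S$ be the closure of the graph of $g:V\to\A^1_S$. Since $g$ is proper, this graph is closed in $\Vb\times\A^1_S$. Hence the pullback of $V_\infty$ to $P$ is supported over $\infty$, and there is $m>0$ with
\begin{equation}\label{eq;m}
V_\infty|_P\leq m\cdot\infty|_P.
\end{equation}

Assume \eqref{eq;R} for this $m$. Let $\lambda$ be the coordinate of $\A^1$ and put $h=f+\lambda(f'-f)\in\sO(V_{T\times\A^1})$. For every valuation with $|\sO(T)|\leq1$ and $|h|=0$ we have
\begin{equation}\label{eq;growth}
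|g|^m\leq\max(1,|\lambda|).
\end{equation}
Indeed, if $|g|>1$, then $|f'-f|\,|g|^m<|f|=|\lambda|\,|f'-f|$. By \eqref{eq;growth}, $h$ vanishes at no boundary point of $V_{T\times\A^1}$, so $[h]\in\Cor(T\times\A^1,V)$ is defined.

Let $W$ be a component of $[h]$. Let $R$ be the local ring at a point of codimension one on the normalization of the closure of $W$ in $T\times\P^1\times\Vb$. Then $g$ defines a map $\Spec R\to\P^1_S$, and the resulting map $\Spec R\to\Vb\times\P^1_S$ factors through $P$. By \eqref{eq;m} and \eqref{eq;growth} we have
\[V_\infty\leq m\cdot g^*\infty\leq\lambda^*\infty\quad\text{on }\Spec R.\]
Thus $W$ is admissible. Since $[h]\circ i_0=[f]$ and $[h]\circ i_1=[f']$, we conclude by \eqref{eq;rec}.
\end{proof}

\begin{rk}\label{rk;R}
Condition (R) clearly passes to subobjects and quotients in $\PST$. It also passes from $F$ to $F^Y$ for affine $Y\in\Sm$: apply it to the curve $V\times Y$ over $S\times Y$, and note that a boundary point of $V_T\times Y$ restricts to one of $V_T$. This remark is needed only for Theorem \ref{thm;modulus}.
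\end{rk}

\section{Injectivity and excision on the affine line}\label{sec;line}

Throughout this section $F\in\PST$ satisfies (R). We fix an affine $S\in\Sm$ and a monic polynomial $p\in\sO(S)[t]$ of positive degree. Let $Z\subset\A^1_S$ be its zero scheme and put $U=\A^1_S-Z$.

On $\A^1_S\times_S\A^1_S$, write $y$ for the coordinate of the first factor and $t$ for that of the second. For $N>0$ put
\[\Gamma_N=[(t-y)p(t)^N+1]-[p(t)^N+1].\]
Both polynomials are monic in $t$ and equal to $1$ where $p(t)=0$. Hence $\Gamma_N\in\Cor(\A^1_S,U)$.

\begin{prop}\label{prop;inj}
For $a\in F(\A^1_S)$ we have $a=\Gamma_N^*(a_{|U})$ for all large $N$. In particular $F(\A^1_S)\to F(U)$ is injective.
\end{prop}
\begin{proof}
We apply (R) to the curve $(\A^1_S,t)$, with $T=\A^1_S$ and
\[f=(t-y)p(t)^N+1,\qquad f'=(t-y)(p(t)^N+1).\]
At a boundary point, $|f'-f|=|t-y-1|=|t|$ and $|f|=|t|^{1+N\deg p}$. So \eqref{eq;R} holds for $N>m$. Since $[t-y]$ is the identity correspondence, we get $[f]^*a=a+[p(t)^N+1]^*a$.
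\end{proof}

Let $p_1,\dots,p_n\in\sO(S)[t]$ be monic of positive degree. For a subset $I\subset\{1,\dots,n\}$, let $V_I\subset\A^n_S$ be the open subset where $p_i(t_i)\neq0$ for all $i\in I$. Consider the alternating \v{C}ech complex, placed in degrees $0,\dots,n$:
\begin{equation}\label{eq;cech}
C(F):\quad F(\A^n_S)\to\bigoplus_{|I|=1}F(V_I)\to\bigoplus_{|I|=2}F(V_I)\to\cdots\to F(V_{\{1,\dots,n\}}).
\end{equation}

\begin{cor}\label{cor;cech}
We have $H^i(C(F))=0$ for $i\neq n$. The same holds if $S$ is affine and only essentially smooth.
\end{cor}
\begin{proof}
The second assertion follows from the first by a colimit. The complex is the total complex of the cube $M_I=F(V_I)$. For $i\notin I$, Proposition \ref{prop;inj} in the variable $t_i$ gives maps $\gamma_{i,N}:M_{I\cup\{i\}}\to M_I$ with two properties. They commute with the edges of the cube in the directions $j\neq i$, which are restrictions to open subsets of the base. Moreover, each element of $M_I$ is fixed by the composite $M_I\to M_{I\cup\{i\}}\to M_I$ for all large $N$.

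We show by induction on $n$ that any cube with such maps has cohomology only in degree $n$. Its edges are injective. So its total complex is quasi-isomorphic to that of the $(n-1)$-cube $M_{I\cup\{n\}}/M_I$, with degrees raised by one. The maps $\gamma_{i,N}$ for $i<n$ descend to this cube and keep both properties.
\end{proof}

\begin{prop}\label{prop;exc}
Assume in addition that $F$ is a Nisnevich sheaf. For every affine \'etale neighbourhood $X\to\A^1_S$ of $Z$, the map
\[F(U)\oplus F(X)\to F(X-Z)\]
is surjective.
\end{prop}
\begin{proof}
We may replace $X$ by an affine open subset $X'$ containing $Z$, since a section over $X-Z$ whose restriction to $X'-Z$ extends to $X'$ extends to $X$. By Lemma \ref{lem;finite} we may thus assume that there is a finite map $\rho:X\to\A^1_S$ of the form $\rho=p(t)^r/u$, with $r>0$ and $u\in\sO(X)^\times$. Put $V=X-Z$ and $g=\rho+\rho^{-1}$. As $\rho:V\to\Gm\times S$ is finite, $(V,g)$ is a curve over $S$.

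Let $a\in F(V)$, and let $m$ be given by (R). The function $t\in\sO(X)$ satisfies a monic equation over $\sO(S)[\rho]$. Fix $N>m$ which exceeds the degrees in $\rho$ of its coefficients. For an affine $T\in\Sm$ over $S$ and $y,\mu\in\sO(T)$, put
\[\phi(y,\mu)=\rho^{2N}-\mu\rho^N+y-t\;\in\sO(X_T).\]
For a valuation on $X_T$ with $|\sO(T)|\leq1$ we have
\begin{equation}\label{eq;phi}
|\phi(y,\mu)|=
\begin{cases}
|\rho|^{2N}&\text{if }|\rho|>1,\\
1&\text{if }|\rho|<1\text{ and }p(y)\in\sO(T)^\times.
\end{cases}
\end{equation}
In the first case this holds because the monic equation gives $|t|\leq|\rho|^N$. In the second case $|\sO(X_T)|\leq1$ by integrality, so that $|p(t)|<1=|p(y)|$. As $y-t$ divides $p(y)-p(t)$, we get $|y-t|=1$, and \eqref{eq;phi} follows.

By \eqref{eq;phi} and Lemma \ref{lem;divisor} for the curve $(X,\rho)$, the correspondence $[\phi(y,\mu)]\in\Cor(T,X)$ is always defined. Suppose that $p(y)$ is a unit. Then it lies in $\Cor(T,V)$, as one sees by applying \eqref{eq;phi} to the trivial valuations at the points of $T\times_SZ$. At a boundary point of $V_T$ we have $|\rho|\neq1$ and $|g|=\max(|\rho|,|\rho|^{-1})$. In both cases of \eqref{eq;phi} this gives
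\[|\phi(y,\mu)-\phi(y,0)|\leq|\rho|^N=|g|^{-N}|\phi(y,0)|.\]
Hence (R) implies
\begin{equation}\label{eq;mu}
[\phi(y,\mu)]^*a=[\phi(y,0)]^*a\quad\text{if }p(y)\in\sO(T)^\times.
\end{equation}

First take $T=U$ with its coordinate $y$, and put
\[b=[\phi(y,0)]^*a\in F(U).\]
Next take $T=X$, and write $t',\rho'$ for the functions $t,\rho$ on the first factor of $X_T=X\times_SX$. The function
\[\phi(t',\rho'^N)=\rho^N(\rho^N-\rho'^N)+t'-t\]
vanishes on the diagonal $\Delta$. So its divisor is $\Delta+\Gamma$, where $\Gamma$ is an effective Cartier divisor, finite over $T$. On $X\times_SZ$ the function restricts to $t'-t$, whose zero scheme is $X\times_{\A^1_S}Z$. Since $X$ is an \'etale neighbourhood of $Z$, this is exactly the Cartier divisor $\Delta\cap(X\times_SZ)$. Hence $\Gamma$ does not meet $X\times_SZ$, that is, $\Gamma\in\Cor(X,V)$.

Finally, \eqref{eq;mu} for $T=V$ gives
\[b_{|V}=[\phi(t',0)]^*a=[\phi(t',\rho'^N)]^*a=a+(\Gamma^*a)_{|V}.\]
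Since $b\in F(U)$ and $\Gamma^*a\in F(X)$, the proposition follows.
\end{proof}

\section{Vanishing theorem}\label{sec;vanishing}

\begin{defn}\label{def;excisive}
A Nisnevich sheaf $F$ of abelian groups on $\Sm$ is \emph{excisive} if, for all $S,Z,U,X$ as in \S\ref{sec;line}, the map $F(\A^1_S)\to F(U)$ is injective and the map $F(U)\oplus F(X)\to F(X-Z)$ is surjective.
\end{defn}

By Propositions \ref{prop;R}, \ref{prop;inj} and \ref{prop;exc}, every $F\in\RSCNis$ is excisive. If $F$ is excisive, so is $F^Y$ for affine $Y\in\Sm$: replace $S$ by $S\times Y$. By passing to the limit, the two conditions also hold for essentially smooth affine $S$. In particular, if $K$ is a field essentially smooth over $k$, then $F$ restricts to an excisive sheaf on smooth $K$-schemes.

\begin{thm}\label{thm;vanishing}
Let $F$ be excisive, let $\sS$ be a henselian scheme, and let $Z\subset\A^1$ be a finite closed subset. Then
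\begin{itemize}
\item[(A)] $H^q(\A^1\times\sS,F)=0$ for $q>0$;
\item[(B)] $H^q_{Z\times\sS}(\A^1\times\sS,F)=0$ for $q>1$.
\end{itemize}
\end{thm}

We begin with some preparations. The scheme $Z\times\sS$ is finite over $\sS$, so it is a finite disjoint union of henselian local schemes. The limit of its affine \'etale neighbourhoods in $\A^1\times\sS$ is therefore the disjoint union of the henselizations $\sX_x$ of $\A^1\times\sS$ at the closed points $x$ of $Z\times\sS$. Let $\sX_x^\circ\subset\sX_x$ be the complement of the preimage of $Z$. The localization sequence shows that
\begin{equation}\label{eq;boundary}
\bigoplus_xH^q(\sX_x^\circ,F)\to H^{q+1}_{Z\times\sS}(\A^1\times\sS,F)
\end{equation}
is surjective for $q=0$ and bijective for $q>0$. Combining the case $q=0$ with Definition \ref{def;excisive}, we get an exact sequence
\begin{equation}\label{eq;H1}
0\to F(\A^1\times\sS)\to F((\A^1-Z)\times\sS)\to H^1_{Z\times\sS}(\A^1\times\sS,F)\to0.
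\end{equation}

By a \emph{germ} of dimension $r$ we mean the henselization $\sX$ of $\A^r$ at a closed point. For $r>0$, let $z\in\A^1$ be the image of that point under the first projection. We let $E_\sX\subset\sX$ be the fibre over $z$, and put $\sX^\circ=\sX-E_\sX$. The divisor $E_\sX$ is a henselization of $\A^{r-1}_{k(z)}$, so it is irreducible. If $\sS$ is a germ, then the $\sX_x$ above are germs, and the two meanings of $\sX_x^\circ$ agree. Every germ of positive dimension arises in this way.

\begin{lemma}\label{lem;fibration}
Let $\sX$ be a germ of dimension $n+1\geq2$, and let $D\subset\sX$ be a non-empty closed subset which does not contain $E_\sX$. Then there are a germ $\sS$ of dimension $n$, a closed subscheme $W\subset\sS\times\A^1$ finite over $\sS$, and an identification of $\sX$ with the limit of the \'etale neighbourhoods of $W$, such that
\[D\subset W\quad\text{and}\quad\sX^\circ=\sX\times_\sS\sS^\circ.\]
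\end{lemma}
\begin{proof}
Let $t_0,\dots,t_n$ be the coordinates and $x$ the closed point. Only the generic point of $E_\sX$ lies over the generic point of $\A^n_{k(z)}$. So there is a non-zero polynomial $d\in k(z)[t_1,\dots,t_n]$ which vanishes on $D\cap E_\sX$. After the substitution $t_i\mapsto t_i+t_n^{e^i}$ for $0<i<n$, with $e>\deg d$, we may assume that $d$ is monic in $t_n$. This substitution does not affect $t_0$.

Let $\sS$ be the henselization of $\Spec k[t_0,\dots,t_{n-1}]$ at the image of $x$. Then $\sX$ is the henselization of $\sS\times\A^1$ at $x$, and $\sX^\circ=\sX\times_\sS\sS^\circ$. The closed fibre of $\sX\to\sS$ lies in $E_\sX$, so it meets $D$ only in $x$, because $d$ is monic. Thus $D$, with its reduced structure, is the henselization at $x$ of an affine $\sS$-scheme of finite type which is quasi-finite at $x$. Since $\sS$ is henselian, the local ring of that scheme at $x$ is finite over $\sS$ \cite[18.5.11]{ega}, and hence so is $D$.

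Let $W$ be the image of $D$ in $\sS\times\A^1$. It is closed, finite over $\sS$, and local with closed point $x$. So it is henselian, and the limit of its \'etale neighbourhoods is $\sX$.
\end{proof}

\medbreak\noindent
{\it Proof of Theorem \ref{thm;vanishing}.}
We use induction on $n=\dim\sS$, for all base fields and all excisive sheaves at once. By Lemma \ref{lem;coord}, after a change of base field, it suffices to prove each assertion when $\sS$ is a germ.

Let $n=0$. Then (B) follows from \eqref{eq;boundary}, since $\sX_x^\circ$ is the spectrum of a field. A class in $H^q(\A^1,F)$ with $q>0$ vanishes on a dense open subset, so it comes from some $H^q_Z(\A^1,F)$. It is therefore zero, by (B) if $q>1$ and by \eqref{eq;H1} if $q=1$.

Now let $n>0$, and assume (A) and (B) in dimensions less than $n$.

\begin{claim}\label{claim1}
For a germ $\sS$ of dimension $n$ and $q>0$, we have $H^q(\sS^\circ\times\A^1,F)=0$.
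\end{claim}
\begin{proof}
Since $\dim\sS^\circ<n$, (A) shows that the higher direct images of $F$ under $\sS^\circ\times\A^1\to\sS^\circ$ vanish. So the group is $H^q(\sS^\circ,F^{\A^1})$. This is zero by \eqref{eq;boundary} and by (B) in dimension $n-1$ for the sheaf $F^{\A^1}$.
\end{proof}

\begin{claim}\label{claim2}
(B) holds in dimension $n$.
\end{claim}
\begin{proof}
By \eqref{eq;boundary} we have to show that $H^q(\sX^\circ,F)=0$ for $q>0$ and a germ $\sX$ of dimension $n+1$. A class $\alpha$ in this group vanishes outside a proper closed subset of $\sX^\circ$, which we may assume non-empty. Its closure $D$ in $\sX$ does not contain the divisor $E_\sX$. Take $\sS$ and $W$ from Lemma \ref{lem;fibration}, and put $W^\circ=W\times_\sS\sS^\circ$. Then $\alpha$ comes from
\[H^q_{W^\circ}(\sX^\circ,F)\simeq H^q_{W^\circ}(\sS^\circ\times\A^1,F).\]
Hence it is the pullback of a class in $H^q(\sS^\circ\times\A^1,F)$, and this group is zero by Claim \ref{claim1}.
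\end{proof}

\begin{claim}\label{claim3}
(A) holds in dimension $n$.
\end{claim}
\begin{proof}
A germ $\sS$ of dimension $n$ is the henselization of $\A^1\times\sT$ at a closed point of $z\times\sT$, where $\sT$ is a germ of dimension $n-1$. Moreover $E_\sS$ is a connected component of $z\times\sT$. Put $Y=\sT\times\A^1$ and $U=\A^1-z$. For $q>0$, the map $\sS\times\A^1\to\A^1\times Y$ gives a commutative diagram
\[\xymatrix{
H^q_{z\times Y}(\A^1\times Y,F)\ar[r]^-{\beta}\ar[d]&H^q(\A^1\times Y,F)\ar[d]\\
H^q_{E_\sS\times\A^1}(\sS\times\A^1,F)\ar[r]&H^q(\sS\times\A^1,F).
}\]
The left map is the projection onto a direct summand, and the bottom map is surjective by Claim \ref{claim1}. So it suffices to show $\beta=0$.

Let $\sH^j$ be the sheaf on $Y_{\Nis}$ associated to $Y'\mapsto H^j_{z\times Y'}(\A^1\times Y',F)$. Since $\dim Y=n$, Claim \ref{claim2} and \eqref{eq;H1} apply to its stalks. They show that $\sH^j=0$ for $j\neq1$ and that
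\[0\to F^{\A^1}\to F^U\to\sH^1\to0\]
is exact on $Y_{\Nis}$. The local-to-global spectral sequence gives
\[H^q_{z\times Y}(\A^1\times Y,F)\simeq H^{q-1}(Y,\sH^1).\]
By (A) for $\sT$, the sheaves $F^{\A^1}$ and $F^U$ have no higher cohomology on $Y$. Hence the source of $\beta$ is zero for $q>1$, and for $q=1$ it is the image of $F(U\times Y)$ under the boundary map. In both cases $\beta=0$.
\end{proof}

This completes the induction.\qed

\begin{cor}\label{cor;product}
Let $F$ be excisive, and let $U,U_1,\dots,U_n$ be dense open subsets of $\A^1$.
\begin{itemize}
\item[(1)] $H^q(Y,F^U)\simeq H^q(U\times Y,F)$ for all $q$ and all $Y\in\Sm$.
\item[(2)] $H^q(U_1\times\cdots\times U_n,F)=0$ for $q>0$.
\end{itemize}
\end{cor}
\begin{proof}
Theorem \ref{thm;vanishing} and the localization sequence give $H^q(U\times\sS,F)=0$ for $q>0$ and every henselian $\sS$. So (1) follows from the Leray spectral sequence. As $F^U$ is again excisive, (2) follows from (1) by induction on $n$.
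\end{proof}

In particular, Theorem \ref{thm;product} is proved.

\section{Purity}\label{sec;purity}

\begin{proof}[Proof of Theorem \ref{thm;purity}]
By Lemma \ref{lem;coord}, $X^h_x$ is the henselization of $\A^n_K$ at a closed point $y$, for a field $K$ essentially smooth over $k$. So $H^i_x(X,F)\simeq H^i_y(\A^n_K,F)$.

Let $p_j\in K[t]$ be the minimal polynomial of the $j$-th coordinate of $y$, and form the $V_I$ and $C(F)$ of \eqref{eq;cech} with $S=\Spec K$. The open sets $V_{\{1\}},\dots,V_{\{n\}}$ cover the complement of a finite set $\Sigma$ of closed points, and $y\in\Sigma$. By Corollary \ref{cor;product}(2) over $K$, the sheaf $F$ has no higher cohomology on any $V_I$, including $V_\emptyset=\A^n_K$. Hence the Mayer--Vietoris spectral sequence
\begin{equation}\label{eq;MV}
E_1^{a,b}=\bigoplus_{|I|=a}H^b(V_I,F)\;\Rightarrow\;H^{a+b}_\Sigma(\A^n_K,F)
\end{equation}
gives $H^i_\Sigma(\A^n_K,F)\simeq H^i(C(F))$. This vanishes for $i\neq n$ by Corollary \ref{cor;cech}, and $H^i_y(\A^n_K,F)$ is a direct summand of it. This proves (1).

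Given $\ep$, we use it as the identification at the start of the proof. Then $y$ is the origin, $p_j=t$ and $\Sigma=\{y\}$. We obtain
\[\tilde F_{-n}(x)=H^n(C(F))\simeq H^n_y(\A^n_K,F)\simeq H^n_x(X,F),\]
which proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor;cousin}]
By Theorem \ref{thm;purity}(1), the coniveau spectral sequence
\[E_1^{a,b}=\bigoplus_{x\in\sX^{(a)}}H^{a+b}_x(\sX,F)\;\Rightarrow\;H^{a+b}(\sX,F)\]
is concentrated in the row $b=0$. Since $\sX$ is henselian, its abutment is $F(\sX)$ in degree zero and vanishes in other degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;modulus}]
Put $F=G(-,\emptyset)\in\RSCNis$. If $x\notin|X_\infty|$, Theorem \ref{thm;purity} applies (the case $n=0$ being trivial). Otherwise, by Lemma \ref{lem;coord}, we may replace $\fX$ by $(\A^n_K,\{t_1^e=0\})$ for some $e>0$, and $x$ by the origin.

For essentially smooth $Y$, let $\sG$ denote the sheaf on $\A^1\times Y$ which $G$ attaches to the divisor $\{t_1^e=0\}$, and put $F'(Y)=\sG(\A^1\times Y)$. Then $F'$ is a Nisnevich sheaf with transfers, and $F'\subset F^{\Gm}$ by semipurity. By Remark \ref{rk;R}, both $F'$ and the presheaf quotient $Q=F^{\Gm}/F'$ satisfy (R). In particular $F'$ is excisive.

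Let $\sS$ be henselian. The kernel and cokernel of the natural map $F\to\sG$ on $\A^1\times\sS$ are supported on $0\times\sS$, so they have no higher cohomology. By Theorem \ref{thm;vanishing}(A), $\sG$ has none either. Hence $H^q(\A^1\times Y,\sG)\simeq H^q(Y,F')$ for all $Y$.

Take $p_j=t$ for all $j$. Then $\sG$ has no higher cohomology on any $V_I\subset\A^n_K$, by Corollary \ref{cor;product}(2) applied to $F$ if $1\in I$ and to $F'$ if $1\notin I$. As in \eqref{eq;MV}, it follows that $H^*_x(\A^n_K,\sG)$ is the cohomology of the total complex of $C(F')\to C(F^{\Gm})$, where $C$ is now formed in the variables $t_2,\dots,t_n$. Thus $H^i_x(\A^n_K,\sG)\simeq H^{i-1}(C(Q))$, which vanishes for $i\neq n$ by Corollary \ref{cor;cech}.
\end{proof}

\section{Appendix}\label{sec;appendix}

Here we prove the two standard geometric facts quoted above.

\begin{lemma}\label{lem;finite}
Let $S$ be a noetherian affine scheme and $X$ an affine $S$-scheme of finite type. Let $p\in\sO(X)$ be a non-zero-divisor whose zero scheme $Z$ is finite over $S$. Then there are $r>0$ and $u\in\sO(X)$ with $u_{|Z}=1$ such that $p^r/u:X[1/u]\to\A^1_S$ is finite.
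\end{lemma}
\begin{proof}
Embed $X$ as an open subscheme of a projective $S$-scheme $\Xb$, and let $J$ be the ideal sheaf of $\Xb-X$. Being finite over $S$, $Z$ is closed in $\Xb$, so it is a Cartier divisor there. Trivializing $\sO(rZ)$ on $X$ by $p^{-r}$, we get exact sequences of coherent sheaves
\[0\to J((r-1)Z)\to J(rZ)\to\sO_Z\to0.\]
As $Z$ is affine, the maps $H^1(\Xb,J((r-1)Z))\to H^1(\Xb,J(rZ))$ are surjective. These are noetherian $\sO(S)$-modules, so the maps are bijective for large $r$. For such $r$, the section $1$ of $\sO_Z$ lifts to a section $s$ of $J(rZ)\subset\sO(rZ)$. On $X$ we have $s=u/p^r$ with $u_{|Z}=1$.

The sections $1$ and $s$ of $\sO(rZ)$ have no common zero, so they define a proper map $\Xb\to\P^1_S$. The preimage of $\A^1_S$ is $\{s\neq0\}=X[1/u]$, and there the map is $p^r/u$. It is proper and affine, hence finite.
\end{proof}

\begin{lemma}\label{lem;coord}
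A henselian scheme $\sS$ of dimension $n$ is $k$-isomorphic to the henselization of $\A^n_K$ at a closed point, for some field $K$ essentially smooth over $k$.

If $k$ is perfect and $\sS=X^h_x$ with $X\in\Sm$, one can take $K=k(x)$, the point to be the origin, and the coordinates to be any given regular system of parameters of $X$ at $x$.
\end{lemma}
\begin{proof}
Choose a pro-\'etale map $\sS\to\A^N$, that is, one which is a filtered limit of affine \'etale maps. Some of the coordinates form a transcendence basis of the residue field $\kappa$ of $\sS$ over $k$. They generate a subfield $L\subset\sO(\sS)$, and the other coordinates give a pro-\'etale map $\sS\to\A^n_L$ which sends the closed point to a closed point.

Let $K$ be the separable closure of $L$ in $\kappa$. By Hensel's lemma it lifts to $\sO(\sS)$, and we get a pro-\'etale map $\sS\to\A^n_K$. The residue field extension at the closed point is both separable and purely inseparable, hence trivial. So $\sS$ is the henselization of $\A^n_K$ at the image of that point.

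For the second assertion, start with the \'etale coordinates formed by the given parameters and by lifts of a separating transcendence basis of $k(x)$ over $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bac} T. Bachmann, \emph{Strongly $\A^1$-invariant sheaves (after F. Morel)}, arXiv:2406.11526.

\bibitem{blr} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3) {\bf 21}, Springer, 1990.

\bibitem{ces} K. \v{C}esnavi\v{c}ius, \emph{Torsors on the complement of a smooth divisor}, arXiv:2204.08233.

\bibitem{cthk} J.-L. Colliot-Th\'el\`ene, R. Hoobler, B. Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. {\bf 16} (1997), 31--94.

\bibitem{dru} A. Druzhinin, \emph{Strict homotopy invariance via compactified homotopies and correspondences, and fibres of essentially smooth schemes over one-dimensional base schemes}, arXiv:2108.01006.

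\bibitem{ega} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES {\bf 32} (1967).

\bibitem{kmsy} B. Kahn, H. Miyazaki, S. Saito, T. Yamazaki, \emph{Motives with modulus, I}, \'Epijournal G\'eom. Alg\'ebrique {\bf 5} (2021).

\bibitem{rec} B. Kahn, S. Saito, T. Yamazaki, \emph{Reciprocity sheaves} (with two appendices by K. R\"ulling), Compositio Math. {\bf 152} (2016), 1851--1898.

\bibitem{recII} B. Kahn, S. Saito, T. Yamazaki, \emph{Reciprocity sheaves, II}, Homology Homotopy Appl. {\bf 24} (2022), 71--91.

\bibitem{mvw} C. Mazza, V. Voevodsky, C. Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monographs {\bf 2}, AMS, 2006.

\bibitem{mor} F. Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. {\bf 2052}, Springer, 2012.

\bibitem{sai} S. Saito, \emph{Purity of reciprocity sheaves}, Adv. Math. {\bf 366} (2020), 107067; arXiv:1704.02442.

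\bibitem{voe} V. Voevodsky, \emph{Cohomological theory of presheaves with transfers}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. {\bf 143}, Princeton Univ. Press, 2000, 87--137.

\end{thebibliography}
\end{document}
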